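\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\FDF}{{}_F\D_F}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tw}{\mathrm{tw}}
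\newcommand{\ra}{\mathsf{ra}}
\newcommand{\rra}{\mathsf{rra}}
\newcommand{\la}{\mathsf{la}}
\newcommand{\lla}{\mathsf{lla}}

\begin{document}

\title{A short proof of the characterization of $\otimes$-Frobenius functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaklitsch and Yadav showed that a perfect tensor functor $F\colon\C\to\D$ between finite tensor categories is $\otimes$-Frobenius exactly when its centralizer $\Z(\FDF)$ is unimodular, and they gave five further equivalent conditions. We prove their theorem in full by elementary means. The link with unimodularity is a count of indecomposable projective summands, combined with a direct proof that Drinfeld centers are unimodular. As a by-product, the right adjoint of every Frobenius tensor functor is Frobenius monoidal, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}
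Induction and coinduction agree for a subgroup of a finite group, but they can differ for a Hopf subalgebra of a finite-dimensional Hopf algebra. More generally, the two adjoints of a tensor functor $F\colon\C\to\D$ between finite tensor categories need not be isomorphic. When they are, $F$ is called \emph{Frobenius}.

The functor $F$ makes $\D$ into a $\C$-bimodule category $\FDF$, and both adjoints are bimodule functors. Jaklitsch and Yadav \cite{JY} call $F$ \emph{$\otimes$-Frobenius} if some isomorphism between the adjoints respects this structure. Such functors transport pivotal, unimodular and spherical module categories \cite{JY}, and they induce Frobenius monoidal functors between Drinfeld centers \cite{FLP}. The purpose of this article is to give a simpler proof of the theorem that characterizes them.

\subsubsection*{Main Results}
The terminology is recalled in \S\ref{sec:background}. The following is \cite[Thm.~A]{JY}. We prove it in its complete form \cite[Thm.~3.19]{JY}, which has seven conditions.

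\begin{theoremA}[Theorem~\ref{thm:main}]
For a perfect tensor functor $F\colon\C\to\D$, the conditions below are equivalent:
\begin{enumerate}[\rm (i)]
\item $F$ is $\otimes$-Frobenius.
\item $\Z(F)\colon\Z(\C)\to\Z(\FDF)$ is a Frobenius functor.
\item The centralizer $\Z(\FDF)$ is unimodular.
\item The lax monoidal structure of $\Z(F^\ra)$ extends to a Frobenius monoidal structure.
\end{enumerate}
The structure in {\rm (iv)} can then be chosen so that its restriction to $\Z(\D)$ is braided.
\end{theoremA}

The proof in \cite{JY} assembles four substantial results:
\begin{itemize}
\item Shimizu's formula for the relative modular object of a tensor functor \cite{Sh1};
\item the description of that object for $\Z(F)$, taken from his work on Nakayama functors for monads \cite[Cor.~6.9]{Sh3};
\item the unimodularity of $\Z(\C)$, which Etingof, Nikshych and Ostrik obtained through Hopf bimodules, factorizability and the Morita invariance of the center \cite[\S4]{ENO};
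\item the theorems of Flake, Laugwitz and Posur on lifting ambiadjunctions to centers \cite{FLP}.
\end{itemize}
The complete form also uses \cite[Thm.~4.4]{Sh2}.

We assume none of these results. The center is a $2$-functor, so it carries the entire chain $F\dashv F^\ra\dashv F^\rra$ to a chain of adjoints of $\Z(F)$. We compare every condition with the triviality of the single object $\Z(F^\rra)(\unit)$. A one-line count of projective summands (Lemma~\ref{lem:count}) identifies this object with the dual of the distinguished invertible object of the centralizer, provided that $\Z(\C)$ is unimodular. The latter is the case $F=\id_\C$ of the theorem, and we prove it directly in \S\ref{subsec:center}. The Frobenius monoidal axioms reduce to two naturality squares (Proposition~\ref{prop:frob}).

Theorem~A is thus proved without Nakayama functors, monads, Deligne products or Morita theory. Nakayama functors appear only for the seventh condition, which concerns the Radford isomorphism and is formulated in terms of them. Most of our intermediate statements are known, and we indicate their sources, and those of the ideas we borrow, as we go.

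\section{Background}\label{sec:background}
The base field $\kk$ is algebraically closed, of any characteristic, and we follow \cite{EGNO} for basic notions. Constraints of monoidal categories and of strong monoidal functors are suppressed. The name of an object also stands for its identity morphism. The superscripts $\la,\lla,\ra,\rra$ denote left, double left, right and double right adjoints.

\subsection{Monoidal functors and duals}
The dual $x^\vee$ comes with $\ev\colon x^\vee\otimes x\to\unit$ and $\coev\colon\unit\to x\otimes x^\vee$, and ${}^\vee x$ is the dual on the other side. A functor $R$ with a lax monoidal structure $\mu_{x,y}\colon Rx\otimes Ry\to R(x\otimes y)$ and an oplax one $\Delta_{x,y}\colon R(x\otimes y)\to Rx\otimes Ry$ is \emph{Frobenius monoidal} if
\begin{equation}\label{eq:frob}
\begin{aligned}
(\mu_{x,y}\otimes Rz)(Rx\otimes\Delta_{y,z})&=\Delta_{x\otimes y,z}\,\mu_{x,y\otimes z},\\
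(Rx\otimes\mu_{y,z})(\Delta_{x,y}\otimes Rz)&=\Delta_{x,y\otimes z}\,\mu_{x\otimes y,z}.
\end{aligned}
\end{equation}
Such a functor preserves dual pairs \cite[Thm.~2]{DP}, so $R(x^\vee)\cong(Rx)^\vee$ naturally in $x$.

Let $G$ be strong monoidal. A right adjoint of $G$ with counit $\varepsilon$ is lax monoidal, with $\mu_{x,y}$ adjunct to $\varepsilon_x\otimes\varepsilon_y$. A left adjoint with unit $\eta$ is oplax monoidal, with $\Delta_{x,y}$ adjunct to $\eta_x\otimes\eta_y$ \cite{Kel}. If both categories are rigid and $G^\ra$ exists, then $\Hom(x,Ga)\cong\Hom(G(a^\vee),x^\vee)\cong\Hom(a^\vee,G^\ra(x^\vee))$. Hence $G^\la$ exists, and
\begin{equation}\label{eq:left}
G^\la(x)\cong{}^\vee\big(G^\ra(x^\vee)\big).
\end{equation}

\subsection{Finite tensor categories}
In a finite tensor category $\A$, the projective objects are the injective ones, and they are stable under duals and under tensoring with any object \cite[\S\S4.2,\,6.1]{EGNO}. An indecomposable projective therefore has a simple top and a simple socle, and either one determines it.

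Let $P_\A$ be the projective cover of $\unit$. Its socle $D_\A$ is invertible \cite[\S6.4]{EGNO}. It is the \emph{distinguished invertible object} (see \cite[Thm.~6.1]{ENO} for the comparison of definitions), and $\A$ is \emph{unimodular} if $D_\A\cong\unit$. The indecomposable projective $P_\A^\vee$ has socle $\unit$ and top $D_\A^\vee$. Thus
\begin{equation}\label{eq:count}
\dim\Hom(\unit,Q)=\dim\Hom(Q,D_\A^\vee)\qquad\text{for all projective }Q\in\A,
\end{equation}
since each side is the number of times $P_\A^\vee$ occurs as a summand of $Q$.

A linear functor between finite categories has a left (right) adjoint if and only if it is left (right) exact \cite[Cor.~1.9]{DSS}. A \emph{tensor functor} is linear, exact and strong monoidal. It is \emph{perfect} if its right adjoint is exact, that is, if it has a double right adjoint.

\subsection{Bimodule categories and centers}\label{subsec:bimod}
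Over a rigid category, an adjoint of a (bi)module functor has a unique (bi)module structure for which the unit and counit are (bi)module transformations \cite[Cor.~2.13]{DSS}. Adjoints always carry this structure below.

The \emph{center} $\Z(\M)$ of a $\C$-bimodule category $\M$ consists of the objects $m$ equipped with a half-braiding, that is, a natural isomorphism $m\triangleleft c\to c\triangleright m$ that is multiplicative in $c\in\C$. Bimodule functors transport half-braidings, and the components of bimodule transformations commute with them. So $\Z$ is a $2$-functor, and in particular it preserves adjunctions. Evaluation at the unit is an equivalence
\begin{equation}\label{eq:eval}
\mathsf{Fun}_{\C|\C}(\C,\M)\xrightarrow{\ \sim\ }\Z(\M),\qquad H\longmapsto\Z(H)(\unit).
\end{equation}
Here $H(\unit)$ has the half-braiding $H(\unit)\triangleleft c\cong H(c)\cong c\triangleright H(\unit)$, and $m\mapsto(-\triangleright m)$ is a quasi-inverse.

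For a tensor functor $F\colon\C\to\D$, the bimodule category $\FDF$ is $\D$ with $a\triangleright d\triangleleft b=Fa\otimes d\otimes Fb$. The \emph{centralizer} $\Z(\FDF)$ is a finite tensor category under the tensor product of $\D$ \cite[\S3]{Sh2}, and $\Z(F)\colon\Z(\C)\to\Z(\FDF)$ is a tensor functor. Restricting half-braidings gives a tensor functor $\Z(\D)\to\Z(\FDF)$.

The centralizer itself need not admit a braiding: for $\C=\mathsf{Vec}$ it is $\D$. The word ``braided'' in \cite[Thm.~A]{JY} is therefore read, as in \cite[Cor.~3.20]{JY}, after restriction to $\Z(\D)$.

\subsection{Nakayama functors}\label{subsec:nakayama}
This subsection is needed only for \S\ref{subsec:radford}. Write $\dN=\int_y\Hom(y,-)\otimes_\kk y$ for the left exact Nakayama functor of a finite category. By \cite[Thm.~3.18]{FSS}, every functor $H$ such that $H$, $H^\la$ and $H^\lla$ are exact comes with an isomorphism $\fn_H\colon\dN H\Rightarrow H^\lla\dN$. These are compatible with composition and natural in $H$:
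\begin{equation}\label{eq:nak}
\fn_{KH}=(K^\lla\fn_H)\circ(\fn_KH),\qquad
\fn_{H'}\circ(\dN\theta)=(\theta^\lla\dN)\circ\fn_H\quad\text{for }\theta\colon H\Rightarrow H'.
\end{equation}

For a finite tensor category $\C$, the functors $a\otimes-$ and $-\otimes b$ give isomorphisms $\dN_\C(a\otimes x\otimes b)\cong a^{\vee\vee}\otimes\dN_\C(x)\otimes{}^{\vee\vee}b$. Moreover $\dN_\C$ is an equivalence with $\dN_\C(\unit)=D_\C$ \cite[\S4]{FSS}. The \emph{Radford isomorphism} is the resulting composite
\[
\Rad^\C_c\colon\ D_\C\otimes c\;\cong\;\dN_\C(c^{\vee\vee})\;\cong\;c^{\vee\vee\vee\vee}\otimes D_\C .
\]

\section{Distinguished invertible objects}

\subsection{Perfect tensor functors}
The next lemma is a form of Shimizu's formula for the relative modular object \cite{Sh1}; see also \cite[Rem.~4.17]{FSS}. Because the object to be identified is simple, it is enough to count multiplicities, in the spirit of \cite[\S6]{ENO}.

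\begin{lemma}\label{lem:count}
A perfect tensor functor $G\colon\A\to\B$ between finite tensor categories satisfies $G^\rra(D_\A^\vee)\cong D_\B^\vee$.
\end{lemma}
\begin{proof}
Let $Q\in\B$ be projective. The right adjoint of an exact functor preserves injectives, so $G^\ra Q$ is projective. The two adjunctions and \eqref{eq:count} give
\begin{align*}
\dim\Hom(Q,G^\rra(D_\A^\vee))&=\dim\Hom(G^\ra Q,D_\A^\vee)=\dim\Hom(\unit,G^\ra Q)\\
&=\dim\Hom(\unit,Q)=\dim\Hom(Q,D_\B^\vee).
\end{align*}
Letting $Q$ run through the indecomposable projectives, we see that $G^\rra(D_\A^\vee)$ has the same composition factors, with multiplicity, as the simple object $D_\B^\vee$.
\end{proof}

\subsection{The Drinfeld center}\label{subsec:center}
We now show that $\Z(\C)$ is unimodular, a result of \cite{ENO}. As in \cite[Cor.~5.16]{SS}, we go through the transparency of the distinguished invertible object \cite[Cor.~8.10.8]{EGNO}, which we derive straight from its definition as a socle. For a braiding $\beta$ we put $m_{x,y}=\beta_{y,x}\beta_{x,y}$.

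\begin{lemma}\label{lem:transparent}
Let $\B$ be a braided finite tensor category and $D=D_\B$. Then $m_{D,y}=\id$ for all $y\in\B$.
\end{lemma}
\begin{proof}
We start with an observation about an endomorphism $h$ of a projective object $Q$:
\begin{equation}\label{eq:socle}
fh=0\ \text{ for all }f\colon Q\to\unit\qquad\Longrightarrow\qquad hg=0\ \text{ for all }g\colon D\to Q.
\end{equation}
Indeed, decompose $Q$ into indecomposables. The morphisms $g$ and $hg$ land in the summands isomorphic to $P_\B$. By hypothesis, a component of $h$ between two such summands is not surjective. It is then not injective, so it kills the socle $D$.

If $e\colon a\otimes b\to\unit$ and $k\colon\unit\to b\otimes a$ form a duality, so do $e\beta_{b,a}$ and $\beta_{a,b}^{-1}k$. Applying this twice, we see that $\ev\circ m_{y^\vee,y}$ and $m_{y,y^\vee}^{-1}\circ\coev$ form a duality between $y^\vee$ and $y$. It differs from $(\ev,\coev)$ by an automorphism $t$ of $y$. As $m$ is natural, this reads
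\[
\ev\circ m_{y^\vee,y}=\ev\circ(y^\vee\otimes t),\qquad m_{y,y^\vee}\circ\coev=(t\otimes y^\vee)\circ\coev .
\]
Put $h_x=m_{x,y}-x\otimes t$, an endomorphism of $x\otimes y$ natural in $x$, and put $k=\beta_{y^\vee,y}^{-1}\circ\coev$. The two equations become $\ev\circ h_{y^\vee}=0$ and $h_{y^\vee}\circ k=0$. Every $f\colon x\otimes y\to\unit$ has the form $\ev\circ(f'\otimes y)$, so $fh_x=0$ by naturality.

Choose a monomorphism $j\colon D\otimes y^\vee\to Q$ with $Q$ projective. Applying \eqref{eq:socle} to the endomorphism $h_Q$ of the projective object $Q\otimes y$ gives $h_Q(j\otimes y)(D\otimes k)=0$. Since $h$ is natural and $j\otimes y$ is monic, $h_{D\otimes y^\vee}(D\otimes k)=0$. Subtracting $D\otimes(h_{y^\vee}k)=0$ eliminates $t$:
\[
m_{D\otimes y^\vee,y}\,(D\otimes k)=(D\otimes m_{y^\vee,y})(D\otimes k).
\]
The hexagon axioms give $m_{D\otimes y^\vee,y}=(D\otimes\beta_{y,y^\vee})(m_{D,y}\otimes y^\vee)(D\otimes\beta_{y^\vee,y})$. After cancelling $D\otimes\beta_{y,y^\vee}$ we are left with $(m_{D,y}\otimes y^\vee)(D\otimes\coev)=D\otimes\coev$. This means that $m_{D,y}=\id$.
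\end{proof}

\begin{proposition}\label{prop:center}
The Drinfeld center of a finite tensor category $\C$ is unimodular.
\end{proposition}
\begin{proof}
Write $D_{\Z(\C)}=(v,\rho)$, with $\rho_c\colon v\otimes c\to c\otimes v$. The object $v\in\C$ is invertible, hence simple. Fix a nonzero $x\in\C$. We apply Lemma~\ref{lem:transparent} to the central object induced from $x$, whose construction \cite{DS} we recall.

The left exact functor $c\mapsto\mathrm{Nat}(x\otimes-,-\otimes c)$ is represented by an object $w$, with a universal transformation $\delta_y\colon x\otimes y\to y\otimes w$. By universality and duality, there is a unique $\gamma_z\colon w\otimes z\to z\otimes w$ such that $\delta_{y\otimes z}=(y\otimes\gamma_z)(\delta_y\otimes z)$ for all $y$. Uniqueness makes $\gamma$ natural, unital and multiplicative, and rigidity then makes it invertible. So $(w,\gamma)\in\Z(\C)$.

Lemma~\ref{lem:transparent} gives $\gamma_v\rho_w=\id$. Hence $\delta_v\rho_x=\gamma_v(\delta_\unit\otimes v)\rho_x=\gamma_v\rho_w(v\otimes\delta_\unit)=v\otimes\delta_\unit$. By universality,
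\begin{equation}\label{eq:alpha}
\alpha_v\,\rho_x=v\otimes\alpha_\unit\qquad\text{for every natural transformation }\alpha_y\colon x\otimes y\to y\otimes c.
\end{equation}

It remains to choose $\alpha$. Let $\pi\colon P\to\unit$ be the projective cover in $\C$ and $I$ the injective hull of $\unit$. The exact functor $\Hom(-,I)^*$ is represented by a projective object, and its values on simple objects show that this object is $P$. So $\Hom(P,y)$ and $\Hom(y,I)$ are dual vector spaces, naturally in $y$. Let $(\varphi_i)$ and $(\psi_i)$ be dual bases. The object $c=x\otimes I$ is projective, so $\pi\otimes c$ has a section $s\colon c\to P\otimes c$. Then
\[
\alpha_y=\sum\nolimits_i(\varphi_i\otimes c)\circ s\circ(x\otimes\psi_i)
\]
is natural in $y$ and vanishes on the simple objects other than $\unit$. For $y=\unit$ we may take $\varphi_1=\pi$, so $\alpha_\unit=x\otimes\psi_1$ is monic.

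Now \eqref{eq:alpha} forces $\alpha_v\neq0$, so we may take $v=\unit$. It then reads $\alpha_\unit\rho_x=\alpha_\unit$, whence $\rho_x=\id$. As $x$ was arbitrary, $(v,\rho)$ is the unit of $\Z(\C)$.
\end{proof}

\section{\texorpdfstring{$\otimes$}{Tensor}-Frobenius functors}

\subsection{Frobenius monoidal structures}
Comparing the two adjoints by means of the object $G^\rra(\unit)$ is an idea found in \cite{Sh1,BDS}. Our verification of \eqref{eq:frob} is the argument behind \cite[Thms.~A and~C]{FLP}, written out in the case at hand. What we add is that its hypothesis, a compatibility with the action on one side, can always be met.

\begin{proposition}\label{prop:frob}
Let $G\colon\A\to\B$ be a strong monoidal functor between rigid categories, with right adjoint $R$. The following are equivalent:
\begin{enumerate}[\rm (a)]
\item $G$ is Frobenius.
\item $G^\rra$ exists and $G^\rra(\unit)\cong\unit$.
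\item The lax monoidal structure of $R$ extends to a Frobenius monoidal structure.
\end{enumerate}
In that case the oplax structure in {\rm (c)} can be taken to be the one induced by an adjunction $R\dashv G$.
\end{proposition}
\begin{proof}
If (c) holds, then $R$ preserves duals, and \eqref{eq:left} gives (a). If (a) holds, then $G$ is right adjoint to $R$, which gives (b).

Assume (b), and let $\A$ act on $\B$ from the right through $G$. Then $G\dashv R\dashv G^\rra$ are adjunctions of right module functors, and $G^\rra\cong G^\rra(\unit)\otimes G(-)\cong G$ as module functors. We thus have adjunctions $G\dashv R\dashv G$ of module functors. Let $\varepsilon\colon GR\Rightarrow\id$ be the counit of the first and $\eta\colon\id\Rightarrow GR$ the unit of the second.

Use the module constraint of $R$ to identify $Rx\otimes a$ with $R(x\otimes Ga)$. That $\varepsilon$ and $\eta$ are module transformations then means $\varepsilon_{x\otimes Ga}=\varepsilon_x\otimes Ga$ and $\eta_{x\otimes Ga}=\eta_x\otimes Ga$. It follows that the induced lax and oplax structures on $R$ are
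\[
\mu_{x,y}=R(x\otimes\varepsilon_y),\qquad\Delta_{x,y}=R(x\otimes\eta_y),
\]
because these morphisms have adjuncts $(x\otimes\varepsilon_y)\,\varepsilon_{x\otimes GRy}=\varepsilon_x\otimes\varepsilon_y$ and $\eta_{x\otimes GRy}\,(x\otimes\eta_y)=\eta_x\otimes\eta_y$. The two equations \eqref{eq:frob} are now the images under $R(x\otimes-)$ of
\[
\varepsilon_{y\otimes GRz}\circ GR(y\otimes\eta_z)=(y\otimes\eta_z)\circ\varepsilon_{y\otimes z},\qquad
GR(y\otimes\varepsilon_z)\circ\eta_{y\otimes GRz}=\eta_{y\otimes z}\circ(y\otimes\varepsilon_z).
\]
These hold by naturality of $\varepsilon$ and of $\eta$, respectively.
\end{proof}

\begin{remark}
In \cite[Prop.~3.7]{JY}, the implication (a)$\Rightarrow$(c) is deduced from \cite{Bal} when $R$ is exact and faithful, and \cite[Question~3.8]{JY} asks whether faithfulness can be dropped. Proposition~\ref{prop:frob} shows that it can, with the isomorphism $G^\la\cong R$ chosen as in the proof.
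\end{remark}

\subsection{The Radford isomorphism}\label{subsec:radford}
A tensor functor $F\colon\C\to\D$ \emph{preserves the Radford isomorphism} if there is an isomorphism $\omega\colon F(D_\C)\to D_\D$ with
\begin{equation}\label{eq:radford}
\Rad^\D_{Fc}\circ(\omega\otimes Fc)=\big((Fc)^{\vee\vee\vee\vee}\otimes\omega\big)\circ F(\Rad^\C_c)\qquad\text{for all }c\in\C,
\end{equation}
where $F(c^\vee)$ is identified with $(Fc)^\vee$ as usual. We treat this condition with the isomorphism $\fn_F$, as Shimizu does in \cite[\S4]{Sh2}, but we compare functors directly and do not pass through relative modular objects.

\begin{lemma}\label{lem:radford}
A perfect tensor functor $F\colon\C\to\D$ has a double left adjoint. It preserves the Radford isomorphism if and only if $F\cong F^\lla$ as $\C$-bimodule functors.
\end{lemma}
\begin{proof}
By \eqref{eq:left}, $F^\la$ is exact, so $F^\lla$ exists. Being a module functor, $F^\lla\cong F(-)\otimes F^\lla(\unit)$ is exact as well. Hence $\fn_F\colon\dN_\D F\Rightarrow F^\lla\dN_\C$ is defined.

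For a $\C$-bimodule category $\M$, let $\M^\tw$ be $\M$ with the action $a^{\vee\vee}\triangleright m\triangleleft{}^{\vee\vee}b$. Double duals are tensor autoequivalences, so twisting both source and target changes neither bimodule functors nor their transformations. By \S\ref{subsec:nakayama}, $\dN_\C\colon\C\to\C^\tw$ and $\dN_\D\colon\FDF\to(\FDF)^\tw$ are bimodule equivalences.

We claim that $\fn_F$ is a bimodule transformation. Write $T_c$ for the left action of $c$, so that $T_c^\la=T_{c^\vee}$, and let $\xi_c\colon T_cF\Rightarrow FT_c$ be the module constraint of $F$. Since $\xi$ is compatible with $\ev$ and $\coev$, the mate of $\xi_c^{-1}$ under $T_{c^\vee}\dashv T_c$ is $\xi_{c^\vee}$. The mate of $\xi_{c^\vee}$ under $F^\la\dashv F$ is, by definition, the inverse of the constraint of $F^\la$ at $c^\vee$. That constraint is therefore $\xi_c^\la$. Repeating the argument, the constraint of $F^\lla$ at $c^{\vee\vee}$ is $\xi_c^\lla$. Now \eqref{eq:nak} with $\theta=\xi_c$ reads
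\[
(F^\lla\fn_{T_c})\circ(\fn_FT_c)\circ(\dN_\D\xi_c)=(\xi_c^\lla\dN_\C)\circ(T_{c^{\vee\vee}}\fn_F)\circ(\fn_{T_c}F),
\]
which says that $\fn_F$ respects the left actions. The right actions are treated in the same way.

Since $\dN_\C$ is an equivalence, it follows that $F\cong F^\lla$ as bimodule functors if and only if $F\dN_\C\cong\dN_\D F$ as bimodule functors $\C\to(\FDF)^\tw$. The equivalence \eqref{eq:eval} sends these two functors to $F(D_\C)$ and $D_\D$, with half-braidings at $c^{\vee\vee}$ given by $F(\Rad^\C_c)$ and $\Rad^\D_{Fc}$. An isomorphism between these central objects is exactly an $\omega$ satisfying \eqref{eq:radford}.
\end{proof}

\subsection{The characterization}
For a perfect tensor functor $F$, let $(\chi_F,\sigma)\in\Z(\FDF)$ be the image of $F^\rra$ under \eqref{eq:eval}. Thus $\chi_F=F^\rra(\unit)$ is the \emph{relative modular object} of $F$, and $\sigma$ is its half-braiding, as in \cite{JY}.

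\begin{theorem}\label{thm:main}
For a perfect tensor functor $F\colon\C\to\D$ between finite tensor categories, the conditions below are equivalent:
\begin{enumerate}[\rm (i)]
\item $F$ is $\otimes$-Frobenius, that is, $F^\la\cong F^\ra$ as $\C$-bimodule functors.
\item $F\cong F^\rra$ as $\C$-bimodule functors.
\item $(\chi_F,\sigma)\cong\unit$ in $\Z(\FDF)$.
\item $\Z(F)$ is a Frobenius functor.
\item $\Z(\FDF)$ is unimodular.
\item The lax monoidal structure of $\Z(F^\ra)$ extends to a Frobenius monoidal structure.
\item $F$ preserves the Radford isomorphism.
\end{enumerate}
The structure in {\rm (vi)} can then be chosen so that the composite $\Z(\D)\to\Z(\FDF)\to\Z(\C)$ is braided Frobenius monoidal.
\end{theorem}
\begin{proof}
Adjoints in a $2$-category are unique. Taking right adjoints shows that (i) is equivalent to (ii). Taking left adjoints shows that (i) is equivalent to $F^\lla\cong F$ as bimodule functors, hence to (vii) by Lemma~\ref{lem:radford}. The equivalence \eqref{eq:eval} sends $F$ to $\unit$ and $F^\rra$ to $(\chi_F,\sigma)$, which gives (ii)$\iff$(iii).

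Put $G=\Z(F)$ and $R=\Z(F^\ra)$. Applying $\Z$ to $F\dashv F^\ra\dashv F^\rra$ yields $G\dashv R\dashv\Z(F^\rra)$. So $G$ is perfect, and
\[
(\chi_F,\sigma)=G^\rra(\unit)\cong G^\rra\big(D_{\Z(\C)}^\vee\big)\cong D_{\Z(\FDF)}^\vee
\]
by Proposition~\ref{prop:center} and Lemma~\ref{lem:count}. This gives (iii)$\iff$(v). It also shows that (iv), (iii) and (vi) are the conditions (a), (b) and (c) of Proposition~\ref{prop:frob} for $G$. Hence all seven conditions are equivalent.

For the last assertion, take $\varepsilon,\eta,\mu,\Delta$ as in the proof of Proposition~\ref{prop:frob}, and let $\beta$ denote the braidings of $\Z(\C)$ and $\Z(\D)$. Let $x,y\in\Z(\D)$. Then $G(\beta_{Rx,Ry})$ is the half-braiding of $GRx\in\Z(\FDF)$ at the object $F^\ra(y)\in\C$. As morphisms in $\Z(\FDF)$, both $\varepsilon_x$ and $\eta_x$ intertwine it with the half-braiding of $x$ at $FF^\ra(y)$. The half-braiding of $x$ is natural on all of $\D$, in particular with respect to $\varepsilon_y$ and $\eta_y$. Therefore
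\[
(\varepsilon_y\otimes\varepsilon_x)\,G(\beta_{Rx,Ry})=\beta_{x,y}\,(\varepsilon_x\otimes\varepsilon_y),\qquad
G(\beta_{Rx,Ry})\,(\eta_x\otimes\eta_y)=(\eta_y\otimes\eta_x)\,\beta_{x,y}.
\]
These are the adjuncts of $\mu_{y,x}\,\beta_{Rx,Ry}=R(\beta_{x,y})\,\mu_{x,y}$ and $\beta_{Rx,Ry}\,\Delta_{x,y}=\Delta_{y,x}\,R(\beta_{x,y})$. So both the lax and the oplax structure are braided on $\Z(\D)$.
\end{proof}

\end{document}
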